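# Screening Frontiers with Multidimensional Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal screens an agent whose values for finitely many products have an arbitrary joint distribution. We show that a tiered menu is exactly optimal among stochastic mechanisms whenever consumers can be ranked by an index that sorts them into tiers, makes every cutoff an optimal posted price, and satisfies a surplus condition and an elasticity condition in the increasing convex order. We then show that the screening frontiers of Yang (2026) do not need comonotonic values. For every smooth prior with interior cutoffs, a strict frontier stays exactly optimal when small bounded independent noise, of any dimension and any distribution, is added to all values. Products off the frontier may carry large heterogeneity, and the objective may be redistributive. As applications, we obtain full-dimensional markets, with any number of goods, in which nested bundling or separate sales is optimal.

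## 1 Introduction

Many firms sell a short ladder of tiers. When is that the best they can do? Yang (2026) answers this question for comonotonic values, where a higher type values every product more. Suppose that successive upgrades have less and less elastic demand, and that every other product is dominated in surplus and elasticity. Then the ladder is optimal among all stochastic mechanisms.

Actual consumers are never perfectly ordered. For nearly ordered consumers, Yang proves approximate optimality, and there are reasons to expect no more. With multidimensional types, bundle discounts are typically profitable (McAfee, McMillan, and Whinston 1989), and optimal mechanisms often use lotteries (Manelli and Vincent 2007).

This paper shows that the frontier logic holds exactly with multidimensional types.

Our first result replaces the order on types with a ***ranking***: a scalar index attached to each consumer. Consumers of equal rank may disagree about every product, including the tiers. Theorem 1 shows that a tiered menu is optimal if:

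- purchases are determined by rank;
- each cutoff would be an optimal price for a fictitious good whose value is the rank;
- top-tier customers like the top product best;
- within a tier, the gains from switching to other products, divided by rank, rise with rank in the increasing convex order.

The theorem needs no density and no regularity, and it applies far from the comonotonic case.

**Example 1.** An additive buyer has values $v_1=4.7+t+\xi$ and $v_2=t$, where $t$ and $\xi$ are independent and uniform on $[0,1]$. Values fill a parallelogram, and their correlation is about $0.71$. Rank consumers by $\max\{v_1/4.802,\ 4v_2\}$. Theorem 1 shows that selling good 1 at $4.9$ and the bundle at $5.4$ maximizes profit among all stochastic mechanisms. Appendix A.3 checks the conditions.

Our second result constructs a ranking from primitives. Start from a comonotonic market with a strict frontier, a smooth prior, and interior cutoffs. Give each consumer a second piece of private information $\omega$, of any dimension. Theorem 2 shows that the same products remain exactly optimal if $\omega$ has a small effect on the values of the frontier products and leaves the other products dominated. Only the prices change. The tolerance depends neither on the distribution of $\omega$ nor on the number of dominated products. Three applications follow.

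**Nested Bundling.** A strict version of Yang's nesting condition remains sufficient when every bundle value receives its own bounded shock (Proposition 1).

**Separate Sales.** Suppose additive goods share a common factor, have strictly ordered elasticities, and carry small idiosyncratic shocks. Then no bundle discount or lottery improves on item prices (Proposition 2).

**Unbounded Noise.** Under lognormal shocks of scale $\varepsilon$, the frontier loses at most $Ce^{-c/\varepsilon^2}$ (Proposition 3).

**Related Literature.** The closest papers are Yang (2026) and Haghpanah and Hartline (2021). The first allows many tiers but requires ordered types. The second allows multidimensional types but treats one tier. Theorem 1 joins the two. Bergemann, Bonatti, Haupt, and Smolin (2021) and Yang (2023) derive tiered menus from an ordering of types. Yang (2022) allows further heterogeneity while keeping the productive component one-dimensional. In the present paper the values of the tiers themselves are multidimensional.

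Exact multidimensional solutions with two tiers are known for particular classes. These include some uniform rectangles (Thirumulanathan, Sundaresan, and Narahari 2019) and product densities with strong complementarity (Zhong 2026). Carroll (2017) constructs joint distributions under which separate sales are optimal, and examines their sensitivity with finitely many types. Lahr, Niemeyer, and Pycia (2026) show that small perturbations of a density can defeat every menu of a given size. Their perturbations are not small in $C^1$, and smoothness matters for our result too.

Convex orders appear in the dual characterizations of Rochet and Choné (1998), Daskalakis, Deckelbaum, and Tzamos (2017), and Zhong (2026). Our proof instead reduces the problem to the sale of one good (Myerson 1981). Screening on a scalar index goes back to Armstrong (1996), and upgrade pricing to Wilson (1993). An index with several optimal prices recalls the extremal markets of Bergemann, Brooks, and Morris (2015). For welfare weights above one, we use Yang's downward sufficiency theorem.

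Section 2 sets up the model, and Section 3 states the results. Section 4 explains the proofs. Section 5 gives the applications, and Section 6 concludes. Appendix A contains the full proofs.

## 2 Model

The set of products $\mathcal X$ is finite and includes the outside option $\varnothing$. The agent's type $\theta$ is drawn from a standard Borel space $\Theta$. Values $v(x,\theta)\ge0$ are bounded and measurable, with $v(\varnothing,\theta)=0$. Write $v(\theta)\in\mathbb R^{\mathcal X}$ for the vector of values.

A ***mechanism*** is a measurable map $(a,p):\Theta\to\Delta(\mathcal X)\times\mathbb R$ such that
$$u(\theta):=a(\theta)\cdot v(\theta)-p(\theta)\ \ge\ \max\{0,\ a(\hat\theta)\cdot v(\theta)-p(\hat\theta)\}\quad\text{for all }\theta,\hat\theta .$$
The principal maximizes $\mathbb E[p+\lambda u]$, where the welfare weight $\lambda(\theta)\ge0$ is bounded. Profit maximization is the case $\lambda\equiv0$. Throughout, "optimal" means optimal among all mechanisms, including stochastic ones.

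A ***tiered menu*** consists of products $\mathcal Y=\{y_0=\varnothing,y_1,\dots,y_m\}$, with $m\ge1$, and prices $p_0=0,p_1,\dots,p_m$. The value of upgrade $j$ is $d_j(\theta):=v(y_j,\theta)-v(y_{j-1},\theta)$.

A ***ranking*** is a measurable map $z(\cdot)$ from $\Theta$ to a compact set $Z\subset(0,\infty)$, together with a version of the conditional distribution of $\theta$ given each $z\in Z$. Write $\mathbb E_z$ for the conditional expectation and $\bar\lambda(z):=\mathbb E_z[\lambda]$. We call $\bar\lambda$ ***admissible*** if either

- $\bar\lambda\le1$, or
- $\bar\lambda$ is continuous and nonincreasing, with mean at most $1$.

If a single good of value $z$ were sold at price $\pi\ge0$, the principal would obtain
$$W(\pi):=\mathbb E\big[\big(\pi+\bar\lambda(z)(z-\pi)\big)\mathbf 1\{z\ge\pi\}\big].$$

For bounded random vectors, $R\preceq_{\rm icx}R'$ means that $\mathbb E\psi(R)\le\mathbb E\psi(R')$ for every nondecreasing convex $\psi$. This order is weaker than first-order stochastic dominance.

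## 3 Main Results

### 3.1 Optimality of Ranked Frontiers

Given a ranking and cutoffs $z_1\le\dots\le z_m$ in $Z$, let $Z_j:=Z\cap[z_j,z_{j+1}]$, where $z_0:=0$ and $z_{m+1}:=\infty$. Define the ***relative gains*** from leaving tier $j$ by
$$r^j_x(\theta):=\frac{v(x,\theta)-v(y_j,\theta)}{z(\theta)},\qquad x\in\mathcal X .$$
A tiered menu is a ***ranked frontier*** if some ranking and cutoffs satisfy the following conditions.

1. *Sorting.* Given any $z\in Z_j$, product $y_j$ is almost surely a best choice from the menu.
2. *Pricing.* Each of $z_1,\dots,z_m$ maximizes $W$.
3. *Surplus.* Given any $z\in Z_m$, almost surely $v(y_m,\theta)=\max_x v(x,\theta)$.
4. *Elasticity.* For every $j\in\{0,\dots,m\}$ and all $z<z'$ in $Z_j$, we have $(r^j\mid z)\preceq_{\rm icx}(r^j\mid z')$.

**Theorem 1.** *Suppose the welfare weight is an admissible function of rank. Then any ranked frontier is optimal.*

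Two special cases connect the theorem to earlier work.

First, let $m=1$, let $y_1$ be the grand bundle, and rank consumers by its value, assumed bounded away from zero. The elasticity condition holds if the ratios $v(x,\theta)/v(y_1,\theta)$ rise stochastically with rank. This is the condition of Haghpanah and Hartline (2021).

Second, under profit maximization a natural candidate is
$$z(\theta)=\max_j \frac{d_j(\theta)}{R_j},\qquad R_j:=\max_\pi\ \pi\,\mathbb P(d_j\ge\pi).\tag{1}$$
This is the ranking in Example 1. With comonotonic values, it turns every finite strong frontier into a ranked frontier (Appendix A.4). This recovers the finite, profit-maximizing case of Yang's Theorem 2.

### 3.2 Exact Stability of Screening Frontiers

We first fix a comonotonic ***benchmark***.

- The type $t\in[0,1]$ has a positive $C^1$ density $f$.
- The weight $\lambda(t)\ge0$ is $C^1$. Either $\lambda\le1$, or $\lambda'<0$ and $\mathbb E\lambda\le1$.
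- The upgrade values $\bar d_1,\dots,\bar d_m$ are positive and $C^2$. Their growth rates $e_j:=\bar d_j'/\bar d_j$ satisfy $0<e_1<\dots<e_m$ on $[0,1]$.
- Cutoffs are ***interior***: for no $j$ is $t=0$ a maximizer of
$$\int_t^1\big[\bar d_j(t)+\lambda(s)\big(\bar d_j(s)-\bar d_j(t)\big)\big]f(s)\,ds .$$

The third requirement is Yang's ordered incremental elasticity property, imposed on the closed interval. The fourth says that no upgrade, priced alone, would be sold to everyone. The prior may be irregular in Myerson's sense.

For $\kappa\ge0$, let
$$\Phi(t,\kappa):=\sum_{j=1}^m\big(\bar d_j(t)-\kappa\,\bar d_j'(t)\big)^+ .$$
This is the highest virtual value on the ladder when the inverse hazard rate is $\kappa$.

Now let $\theta=(t,\omega)$, where $\omega$ is independent of $t$ and otherwise arbitrary. The welfare weight remains $\lambda(t)$. We call the market an ***$(\varepsilon,\gamma,M)$-extension*** of the benchmark if, for every $\omega$:

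**(a)** $\|d_j(\cdot,\omega)-\bar d_j\|_{C^2}\le\varepsilon$ for all $j$;

**(b)** for every $x\notin\mathcal Y$, the function $v(x,\cdot,\omega)$ is $C^1$, satisfies $0\le v\le M$ and $|v_t|\le M$, and
$$v(x,t,\omega)-\kappa\,v_t(x,t,\omega)\le\Phi(t,\kappa)-\gamma\quad\text{for all }t\text{ and all }\kappa\ge0 .$$

Condition (b) says that the other products are dominated with margin $\gamma$. Their values need not be close to any comonotonic benchmark.

**Theorem 2.** *For every benchmark and all $\gamma,M>0$, there is $\varepsilon>0$ with the following property. In every $(\varepsilon,\gamma,M)$-extension, there are upgrade prices $\pi_1,\dots,\pi_m$ such that the events $\{d_j\ge\pi_j\}$ decrease in $j$ and the menu $\mathcal Y$ with prices $p_j=\pi_1+\dots+\pi_j$ is optimal. Under profit maximization, $\pi_j$ is a monopoly price for upgrade $j$.*

Suppose that the benchmark specifies values $\bar v(x,t)$ for all $x\ne\varnothing$, each positive and $C^2$ with a positive derivative. Call $\mathcal Y$ a ***strict frontier*** if
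$$\bar v(x,t)-\kappa\,\bar v_t(x,t)<\Phi(t,\kappa)\quad\text{for all }x\notin\mathcal Y,\ t\in[0,1],\ \kappa\ge0 .\tag{2}$$
This condition involves neither the prior nor the welfare weights.

**Corollary 1.** *For any strict frontier there is $\varepsilon_0>0$ with the following property. Let $\xi=(\xi_x)_{x\neq\varnothing}$ be any random vector independent of $t$ with $\|\xi\|_\infty\le\varepsilon_0$. Then the conclusion of Theorem 2 holds for the values $\bar v(x,t)+\xi_x$, and also for the values $\bar v(x,t)e^{\xi_x}$.*

*Proof.* The left side of (2) tends to $-\infty$ uniformly as $\kappa\to\infty$, while $\Phi\ge0$. By compactness, (2) holds with some margin $2\gamma$. Where the left side is below $-2\gamma$, either perturbation leaves it below $-\gamma$ for small $\varepsilon_0$. Elsewhere it is bounded and moves by $O(\varepsilon_0)$. So (b) holds, and (a) is immediate. ∎

### 3.3 What the Assumptions Rule Out

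Closeness of values alone, which gives approximate optimality in Yang (2026), cannot give exact optimality.

**Example 2.** Let $t$ be uniform and $\lambda\equiv0$. Let $v(y_1,t)=\frac12+t$ and $v(x,t)=\frac18+\frac t2$. Then $\{y_1\}$ is a strict frontier, with optimal price $\frac34$. Now raise $v(x,t)$ to $\frac14$ on $[\frac14-\delta,\frac14]$, a change of at most $\delta/2$. Adding $x$ at price $\frac14$ attracts these types and no buyer of $y_1$. Profit rises by $\delta/4$.

Bounded noise is also needed. Suppose $v(x,\theta)-\max_j v(y_j,\theta)$ is unbounded above for some $x\notin\mathcal Y$. Then adding $x$ at a price above all existing prices strictly raises profit.

## 4 Proof Sketches for the Main Results

**A Natural Strategy That Fails.** The usual way to handle extra heterogeneity is to reveal $\omega$ to the principal and show that she ignores it. Here she would use it, because different values of $\omega$ call for different prices. In Example 1, observing $\xi$ lets her earn $5.45$, against an optimum of $5.052$. A proof must therefore use incentive constraints across different values of $\omega$.

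**Proof Sketch for Theorem 1.** There are three steps.

*Step 1.* Compare any mechanism with the tiered menu, and average the differences at each rank. Utility net of $v(y_j,\theta)$ is a nondecreasing convex function of the relative gains. The elasticity condition therefore makes the averages satisfy the downward incentive constraints of a one-good problem within each tier.

*Step 2.* In that one-good problem, add a large block of the good at each price $z_j$. This restores the downward constraints across tiers.

*Step 3.* The result cannot beat selling every block at an optimal posted price. By the pricing condition, the blocks alone already attain that bound. So the original mechanism gained nothing.

**Proof Sketch for Theorem 2.** We bend the level sets of $t$ so that, near cutoff $j$, they coincide with those of $d_j$. There the rank is proportional to $d_j$. Between cutoffs $j$ and $j+1$, it grows for a short stretch at a rate strictly between $e_j$ and $e_{j+1}$. We tune that rate so that both cutoffs are optimal prices.

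For fixed $\omega$, each relative gain then either rises strictly with rank or is locally constant and the same for all $\omega$. Bending makes the distribution of $\omega$ vary with rank, but only slowly. Hence the relative gains still rise in conditional expectation. That is all the increasing convex order requires, which is why the distribution of $\omega$ is unrestricted.

## 5 Applications

Throughout this section, the benchmark is as in Section 3.2.

### 5.1 Nested Bundling

Let $\mathcal X$ be the set of bundles of $n$ goods, and let $\mathcal Y$ be a chain. Values need not be additive.

**Proposition 1.** *Suppose that for each bundle $x\notin\mathcal Y$ there is $y\in\mathcal Y$ with*
$$\bar v(x,t)<\bar v(y,t)\quad\text{and}\quad\partial_t\log\bar v(x,t)>\partial_t\log\bar v(y,t)\quad\text{for all }t .$$
*Then $\mathcal Y$ is a strict frontier. Hence nested bundling stays optimal when the $2^n-1$ bundle values receive small bounded shocks, independent of $t$, with any joint distribution.*

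*Proof.* Write $e_x>e_y$ for the two log-derivatives. If $1-\kappa e_x<0$, then (2) holds because $\Phi\ge0$. Otherwise $1-\kappa e_y>0$, and
$$\bar v(x,t)(1-\kappa e_x)<\bar v(y,t)(1-\kappa e_y)\le\Phi(t,\kappa).$$
Now apply Corollary 1. ∎

### 5.2 Separate Sales

**Proposition 2.** *Let an additive buyer value good $i\in\{1,\dots,m\}$ at $\bar d_i(t)+\xi_i$. There is $\varepsilon_0>0$ such that separate posted prices are optimal for every $\xi$ independent of $t$ with $\|\xi\|_\infty\le\varepsilon_0$.*

*Proof.* Take $y_j=\{1,\dots,j\}$. Any other bundle contains some good $i$ and omits some good $k<i$. For its virtual value to equal $\Phi$, we would need $1-\kappa e_i\ge0\ge1-\kappa e_k$. This is impossible because $e_k<e_i$. So (2) holds and Corollary 1 applies. The events $\{d_j\ge\pi_j\}$ are nested, so item prices $\pi_j$ induce the same purchases as the tiered menu. ∎

With independent continuous values, bundling strictly improves on separate sales (McAfee, McMillan, and Whinston 1989). Under Proposition 2, values may be independent conditional on $t$, yet bundling is worth exactly nothing.

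### 5.3 Unbounded Noise

**Proposition 3.** *Let $\lambda\equiv0$ and let $\mathcal Y$ be a strict frontier. Let values be $\bar v(x,t)e^{\varepsilon\xi_x}$, where $\xi$ is a Gaussian vector independent of $t$. There are $C,c>0$ such that, for small $\varepsilon$, some pricing of $\mathcal Y$ is within $Ce^{-c/\varepsilon^2}$ of the optimal profit.*

*Proof.* Let $E$ be the event $\varepsilon\|\xi\|_\infty\le\varepsilon_0$. Use the prices that Corollary 1 gives for the population conditional on $E$. No mechanism earns more on $E$. Off $E$, the menu earns at least zero, while any mechanism collects at most $\max_xv(x,\theta)$. By Cauchy–Schwarz, the loss is at most $(\mathbb E\max_x v^2)^{1/2}\,\mathbb P(E^c)^{1/2}\le Ce^{-c/\varepsilon^2}$. ∎

## 6 Conclusion

The optimality of a screening frontier does not require consumers to be ordered. It is enough that they can be ranked so that the elasticity comparison holds in the increasing convex order. Such a ranking exists in every smooth market near a strict frontier with interior cutoffs.

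Our conditions are sufficient, and we do not claim that they are necessary. Theorem 2 does not compute its tolerance. It also leaves open corner cutoffs, frontiers with a continuum of products, and frontiers that are optimal only among deterministic mechanisms.

## Appendix A: Omitted Proofs

### A.1 Proof of Theorem 1

Fix a ranking with admissible $\bar\lambda$, and let $W^*:=\sup_{\pi\ge0}W(\pi)\ge0$.

**Lemma 1 (One good).** *Let $q:Z\to[0,\bar q]$ and $U:Z\to[0,\infty)$ be bounded and measurable, with $U(z')\ge U(z)+q(z)(z'-z)$ whenever $z<z'$. Then*
$$\mathbb E[zq-(1-\bar\lambda)U]\le\bar q\,W^* .$$

*Proof.* Consider first a nonnegative convex function $\tilde U$ on $[0,\infty)$ with slopes in $[0,\bar q]$. Write $\tilde U(z)=\tilde U(0)+\int(z-\pi)^+\nu(d\pi)$, where $\nu\ge0$ has mass at most $\bar q$. The right derivative is $\tilde U'_+(z)=\nu([0,z])$, so
$$\mathbb E[z\tilde U'_+-(1-\bar\lambda)\tilde U]=\int W\,d\nu-(1-\mathbb E\bar\lambda)\tilde U(0)\le\bar q\,W^*.\tag{A.1}$$

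Suppose $\bar\lambda\le1$. Let $\tilde U$ be the supremum of all affine functions with slope in $[0,\bar q]$ that lie below $U$ on $Z$. Then $\tilde U\ge0$, and $\tilde U\le U$ on $Z$.

We claim that $\tilde U'_+(z)\ge q(z)$ on $Z$. If not, take the line through $(z,\tilde U(z))$ with slope $q(z)$. To the left of $z$ it lies below $\tilde U$, by convexity. To the right it lies below $U$, by hypothesis. So it is one of the functions in the supremum, which forces $\tilde U'_+(z)\ge q(z)$. The claim and (A.1) give the bound.

In the other admissible case we use Yang (2026, Theorem 5), which states the following.

> Let allocations and types lie in compact subsets of $\mathbb R$. Let values be continuous and nondecreasing in the type, with strict increasing differences. Let welfare weights be nonnegative, continuous, and nonincreasing, with mean at most one. Then, for any type distribution, every mechanism satisfying participation and all downward incentive constraints is weakly improved by one satisfying participation and all incentive constraints.

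Apply this with values $qz$ and payments $qz-U$. Let $\tilde U$ be the indirect utility on $[0,\infty)$ generated by the improved mechanism's options and the outside option. The improved allocation is at most $\tilde U'_+$, so (A.1) again gives the bound. ∎

Let $j(z):=\#\{i\ge1:z_i\le z\}$.

**Lemma 2 (Gluing).** *Suppose the pricing condition holds. Let $G,\alpha:Z\to\mathbb R$ be bounded and measurable, and suppose that*

- *$G(z')\ge G(z)+\alpha(z)(z'-z)$ whenever $z<z'$ lie in a common $Z_j$;*
- *$G\ge0$ on $Z_0$;*
- *$\alpha(z)\ge0$ for $z<z_1$, and $\alpha(z)\le0$ for $z\ge z_m$.*

*Then $\mathbb E[z\alpha-(1-\bar\lambda)G]\le0$.*

*Proof.* Take $N>2\sup|\alpha|$, and set
$$q(z):=\alpha(z)+Nj(z),\qquad U(z):=G(z)+N\sum_{i=1}^m(z-z_i)^+ .$$
Then $q\in[0,mN]$, and $q(z)\le q(z')$ whenever $j(z)<j(z')$.

The inequality $U(z')\ge U(z)+q(z)(z'-z)$ holds within each $Z_j$. Chaining it through the cutoffs between $z$ and $z'$ extends it to all $z<z'$. In particular $U$ is nondecreasing. Since $U=G\ge0$ on $Z_0$, we have $U\ge0$ everywhere.

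Lemma 1 now gives
$$\mathbb E[z\alpha-(1-\bar\lambda)G]+N\sum_{i=1}^mW(z_i)\le mN\,W^* .$$
Each $W(z_i)$ equals $W^*$, and the result follows. ∎

Now suppose the sorting condition holds, and fix any mechanism $(a,p)$. Define
$$h(\theta):=u(\theta)-\max_j\{v(y_j,\theta)-p_j\},$$
and let
$$G(z):=\mathbb E_z[h],\qquad\alpha(z):=\mathbb E_z[a\cdot r^{j(z)}],\qquad\Gamma(z):=\mathbb E_z[(\lambda-\bar\lambda(z))h].$$
These functions are bounded, because values are bounded and the mechanism is incentive compatible.

Lotteries have total mass one. So, given $z\in Z_j$, almost surely
$$h=z\,a\cdot r^j-(p-p_j).\tag{A.2}$$
Let the menu assign $y_{j(z)}$ to rank $z$. By (A.2), the mechanism's objective minus the menu's objective equals
$$\mathbb E[z\alpha-(1-\bar\lambda)G+\Gamma].\tag{A.3}$$
On $Z_0$ we have $G=\mathbb E_z[u]\ge0$. For $z<z_1$ we have $\alpha\ge0$, because values are nonnegative.

**Lemma 3 (Comparison).** *Let $z<z'$ lie in $Z_j$. If $b\in\mathbb R^{\mathcal X}$ satisfies $(r^j+b\mid z)\preceq_{\rm icx}(r^j\mid z')$, then*
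$$G(z')\ge G(z)+\alpha(z)(z'-z)+z'\,\mathbb E_z[a\cdot b].$$

*Proof.* Note that $j(z)=j$. The function
$$\psi(r):=\sup_{\hat\theta}\{z'a(\hat\theta)\cdot r-p(\hat\theta)\}+p_j$$
is nondecreasing and convex. At rank $z'$, incentive compatibility gives $\psi(r^j(\theta))=h(\theta)$. At rank $z$, choosing $\hat\theta=\theta$ and using (A.2) gives
$$\psi(r^j(\theta)+b)\ge h(\theta)+(z'-z)\,a(\theta)\cdot r^j(\theta)+z'\,a(\theta)\cdot b .$$
Take expectations and apply the order. ∎

**Completion of the proof.** The weight is a function of rank, so $\Gamma=0$. The surplus condition gives $\alpha\le0$ on $Z_m$. The elasticity condition and Lemma 3 with $b=0$ give the remaining hypothesis of Lemma 2. Hence (A.3) is nonpositive. ∎

### A.2 Proof of Theorem 2

**Step 1: Separating the benchmark cutoffs.** Let $\Lambda(t):=\int_t^1(1-\lambda)f$. Under either assumption on $\lambda$, we have $0\le\Lambda\le1$. For a positive increasing Lipschitz function $\sigma$, let
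$$W_\sigma(t):=\int_t^1(\sigma f-\sigma'\Lambda)\,ds .$$
Integration by parts shows that $W_\sigma(t)$ is the objective from selling a good of value $\sigma(\cdot)$ at price $\sigma(t)$. Define
$$A_j(t):=\frac{\max W_{\bar d_j}-W_{\bar d_j}(t)}{\bar d_j(t)}\ge0,\qquad\text{so that}\qquad A_j'=f-e_j(\Lambda+A_j).$$

Let $T_j$ be the zero set of $A_j$. It is nonempty and compact. It excludes $0$ by interiority, and it excludes $1$ because $W_{\bar d_j}(1)=0<W_{\bar d_j}(0)$. On $T_j$ we therefore have $A_j'=0$, that is, $f=e_j\Lambda$. Hence the sets $T_j$ are disjoint.

Wherever $A_j=A_{j+1}$, the common value is thus positive, and
$$(A_j-A_{j+1})'=(e_{j+1}-e_j)(\Lambda+A_j)>0 .$$
The difference $A_j-A_{j+1}$ is negative on $T_j$ and positive on $T_{j+1}$. So it has exactly one zero $\tau_j$, where it crosses upward. Moreover $T_j<\tau_j<T_{j+1}$ and $A_j(\tau_j)>0$.

For $0<j<m$, put $\tau_j^\pm:=\tau_j\pm\delta$. Pick $\tau_0^+\in(0,\min T_1)$ and $\tau_m^-\in(\max T_m,1)$, and put $\tau_0^-:=0$ and $\tau_m^+:=1$. Define
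$$B_j:=[\tau_j^-,\tau_j^+],\qquad I_j:=[\tau_{j-1}^+,\tau_j^-].$$
For small $\delta$, the intervals $B_0,I_1,B_1,\dots,I_m,B_m$ cover $[0,1]$ in this order, and $T_j$ lies in the interior of $I_j$.

**Step 2: A family of rank functions.** For $\eta\in[0,\frac12)$ and $\beta\in[0,1]^{m-1}$, let $\sigma(s):=\exp\int_0^sg$, where
$$g=\begin{cases}e_j&\text{on }I_j,\\(1-\beta_j)e_j+\beta_je_{j+1}&\text{inside }B_j,\ 0<j<m,\\(1-\eta)e_1&\text{inside }B_0,\\(1+\eta)e_m&\text{inside }B_m.\end{cases}$$
Then $1\le\sigma\le C_0$ and $0<\sigma'\le C_0$, with $C_0$ independent of $\delta,\eta,\beta$. Fix $\delta$ so small that also $A_j(\tau_j^-)>2\delta C_0$ for $0<j<m$.

Let $P_j:=\max_{I_j}W_\sigma$. On any interval that contains $I_j$ and on which $\sigma$ is proportional to $\bar d_j$, we have $P_j-W_\sigma=\sigma A_j$. This identity has four consequences.

- For $0<j<m$ and $s\in B_j$, we have $P_j-W_\sigma(s)\ge A_j(\tau_j^-)-2\delta C_0>0$.
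- If $\eta=0$, then $W_\sigma<P_1$ on $B_0$ and $W_\sigma<P_m$ on $B_m$.
- If $\beta_j=0$, then $P_j-P_{j+1}=\sigma(\tau_j^+)\,(A_j-A_{j+1})(\tau_j^+)>0$.
- If $\beta_j=1$, then $P_j-P_{j+1}=\sigma(\tau_j^-)\,(A_j-A_{j+1})(\tau_j^-)<0$.

By continuity and compactness, we can fix $\eta>0$ such that, for all $\beta\in[\eta,1-\eta]^{m-1}$,
$$\max_{B_0\cup\dots\cup B_m}W_\sigma<\max_jP_j,\qquad P_j>P_{j+1}\ \text{ if }\beta_j=\eta,\qquad P_j<P_{j+1}\ \text{ if }\beta_j=1-\eta .\tag{A.4}$$

From now on, positive constants $c,c_1,C$ depend only on the benchmark, $\gamma$, and $M$. The symbol $o(1)$ denotes a quantity that vanishes as $\varepsilon\to0$, uniformly over extensions, types, products, and $\beta$.

**Step 3: Relabeling consumers.** Fix smooth functions $\chi_j$ with disjoint compact supports in $(0,1)$ and with $\chi_j=1$ on $I_j$. For small $\varepsilon$ and $s\in\operatorname{supp}\chi_j$, let $t_j(s,\omega)$ solve $d_j(t_j,\omega)=\bar d_j(s)$. By (a) and implicit differentiation, $t_j(\cdot,\omega)$ is within $o(1)$ of the identity in $C^2$. The same is then true of
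$$\varphi(s,\omega):=s+\sum_j\chi_j(s)\big(t_j(s,\omega)-s\big).$$
So $\varphi(\cdot,\omega)$ is an increasing diffeomorphism of $[0,1]$. Label the consumer $(t,\omega)$ by $(s,\omega)$, where $t=\varphi(s,\omega)$. By construction,
$$d_j(\varphi(s,\omega),\omega)=\bar d_j(s)\quad\text{for all }s\in I_j\text{ and all }\omega .\tag{A.5}$$

Let $\mu$ be the law of $\omega$. With respect to $ds\,\mu(d\omega)$, the pair $(s,\omega)$ has density $w=f(\varphi)\varphi_s$. It satisfies
$$w=f(s)+o(1),\qquad\partial_s\log w=f'(s)/f(s)+o(1).$$
Let $\hat f(s):=\int w\,d\mu$. The conditional law $K_s$ of $\omega$ has density $w/\hat f$, whose log-derivative in $s$ is $o(1)$. Hence there is a positive $\rho=o(1)$ such that
$$K_{s'}\ge\big(1-\rho(s'-s)\big)K_s\quad\text{for all }s<s' .$$

This gives a ***coupling*** of $\omega\sim K_s$ and $\omega'\sim K_{s'}$. With probability $1-\rho(s'-s)$, independently of $\omega$, set $\omega'=\omega$. Otherwise draw $\omega'$ from the normalized remainder.

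The weight $\hat\lambda(s):=\int\lambda(\varphi(s,\omega))K_s(d\omega)$ is continuous, equals $\lambda(s)+o(1)$, and has mean $\mathbb E\lambda$. If $\lambda\le1$, then $\hat\lambda\le1$. If $\lambda'<0$, the coupling gives
$$\hat\lambda(s')-\hat\lambda(s)\le(-c+\rho\max\lambda)(s'-s)\le0$$
for small $\varepsilon$. So the ranking $z=\sigma(s)$ has an admissible $\bar\lambda$.

**Step 4: Pricing and sorting.** Define $\hat W_\sigma$ and $\hat P_j$ as above, with $(\hat f,\hat\lambda)$ in place of $(f,\lambda)$. Then $W(\sigma(s))=\hat W_\sigma(s)=W_\sigma(s)+o(1)$. So (A.4) also holds with hats when $\varepsilon$ is small.

The ratio $(\hat P_j-\hat P_{j+1})/\sigma(\tau_j^-)$ depends only on the restriction of $\sigma/\sigma(\tau_j^-)$ to $I_j\cup B_j\cup I_{j+1}$. It is therefore a continuous function of $\beta_j$ alone. By the intermediate value theorem, choose each $\beta_j\in[\eta,1-\eta]$ to make it zero.

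Let $s_j$ maximize $\hat W_\sigma$ on $I_j$. By the first inequality in (A.4), each $s_j$ maximizes $\hat W_\sigma$ on $[0,1]$. Prices below $\sigma(0)$ do no better than $\sigma(0)$, because $\mathbb E\lambda\le1$. Prices above $\sigma(1)$ yield zero. So the cutoffs $z_j:=\sigma(s_j)$ satisfy the pricing condition.

Set $\pi_j:=\bar d_j(s_j)$. By (A.5) and monotonicity, $d_j-\pi_j$ has the sign of $s-s_j$. This gives the sorting condition and the nestedness claimed in the theorem.

If $\lambda\equiv0$, then on $I_j$ the function $\hat W_\sigma(s)$ is proportional to the revenue of upgrade $j$ at price $\bar d_j(s)$. That revenue, as a function of price, is uniformly within $o(1)$ of its benchmark counterpart. In the benchmark, prices outside $\bar d_j(I_j)$ lose a fixed amount. So $\pi_j$ is a monopoly price.

**Step 5: Elasticity.** Put $s_0:=0$ and $s_{m+1}:=1$. Fix a tier $[s_j,s_{j+1}]$, and write $r_x(s,\omega)$ for $r^j_x$. Call $x$ ***pinned*** at $s$ in the following three cases:

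- $x=y_j$;
- $x=y_{j-1}$ and $s\in I_j$;
- $x=y_{j+1}$ and $s\in I_{j+1}$.

By (A.5), $r_x$ then equals $0$, $-\bar d_j/\sigma$, or $\bar d_{j+1}/\sigma$, respectively. Each of these is independent of $\omega$ and constant on the interval in question.

We claim that $\partial_sr_x\ge c$ wherever $x$ is not pinned, apart from finitely many $s$. Let $t=\varphi(s,\omega)$, $\kappa=\varphi_s/g(s)$, and $V(x):=v(x,t,\omega)-\kappa v_t(x,t,\omega)$. Then
$$\partial_sr_x=\frac g\sigma\big[V(y_j)-V(x)\big],\tag{A.6}$$
and, for $1\le i\le m$,
$$V(y_i)-V(y_{i-1})=\bar d_i(s)\Big(1-\frac{e_i(s)}{g(s)}\Big)+o(1).$$
In tier $j$, the leading term is nonnegative for $i\le j$ and nonpositive for $i>j$. Since $\eta$ is fixed, it is bounded away from zero, except for $i=j$ on $I_j$ and $i=j+1$ on $I_{j+1}$. Summing these terms proves the claim for $x\in\mathcal Y$. It also gives $V(y_j)=\Phi(t,\kappa)+o(1)$. The claim for $x\notin\mathcal Y$ then follows from (b).

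Let $D_x(s):=\sup_{\omega,\omega'}|r_x(s,\omega)-r_x(s,\omega')|$, which is at most $C$. We next show that, for some $c_1$ and all $s<s'$ in the tier,
$$r_x(s',\omega)-r_x(s,\omega)\ge2c_1(s'-s)D_x(s).\tag{A.7}$$
There are three cases.

- If $x$ is pinned at $s$, then $D_x(s)=0$, and $r_x$ is nondecreasing.
- If $x$ is pinned nowhere on $[s,s']$, the left side is at least $c(s'-s)$.
- Otherwise $x=y_{j+1}$ and $s<\tau_j^+\le s'$. The left side is then at least $c(\tau_j^+-s)$. Since $r_x$ is uniformly Lipschitz in $s$ and $D_x(\tau_j^+)=0$, we have $D_x(s)\le C(\tau_j^+-s)$. Finally, $s'-s\le1$.

Now use the coupling of Step 3, and write
$$r_x(s',\omega')-r_x(s,\omega)=\big[r_x(s',\omega')-r_x(s,\omega')\big]+\big[r_x(s,\omega')-r_x(s,\omega)\big].$$
The first bracket obeys (A.7). Given $\omega$, the second has mean at least $-\rho(s'-s)D_x(s)$. Once $\rho\le c_1$,
$$\mathbb E[r(s',\omega')\mid\omega]\ge r(s,\omega)+b,\qquad b:=c_1(s'-s)D(s).$$
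By Jensen's inequality, Lemma 3 applies with this $b$. Let $z=\sigma(s)$ and $z'=\sigma(s')$. Since $z'\ge1$ and $z'-z\le C_0(s'-s)$, every mechanism satisfies
$$G(z')\ge G(z)+(z'-z)\Big(\alpha(z)+\frac{c_1}{C_0}\,\mathbb E_z[a\cdot D(s)]\Big).\tag{A.8}$$

**Step 6: Weights within a rank.** The weight $\lambda(t)$ is not exactly a function of rank, so we must bound $\Gamma$. For two consumers $\theta,\tilde\theta$ of rank $z$, incentive compatibility gives
$$h(\theta)-h(\tilde\theta)\le z\,a(\theta)\cdot\big(r(\theta)-r(\tilde\theta)\big)\le z\,a(\theta)\cdot D(s).$$
Their weights differ by $o(1)$. Drawing them independently given $z$, we get
$$\Gamma(z)=\tfrac12\,\mathbb E\big[(\lambda(\theta)-\lambda(\tilde\theta))(h(\theta)-h(\tilde\theta))\big]\le\zeta\,z\,\mathbb E_z[a\cdot D(s)],$$
where $0\le\zeta=o(1)$ does not depend on the mechanism.

Put $\tilde\alpha(z):=\alpha(z)+\zeta\,\mathbb E_z[a\cdot D(s)]$, with $D$ computed for tier $j(z)$. We check the hypotheses of Lemma 2 for $(G,\tilde\alpha)$.

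- Once $\zeta\le c_1/C_0$, the within-tier inequality follows from (A.8).
- We already have $G\ge0$ on $Z_0$, and $\tilde\alpha\ge\alpha\ge0$ below $z_1$.
- In the top tier, $r_x\le-c$ for all $x\ne y_m$. This follows from the positivity of the upgrade values and from (b) at $\kappa=0$. Also $r_{y_m}=D_{y_m}=0$. So $\tilde\alpha\le(-c+\zeta C)\,\mathbb E_z[1-a_{y_m}]\le0$ for small $\varepsilon$.

By Lemma 2, the gain (A.3) is at most $\mathbb E[z\tilde\alpha-(1-\bar\lambda)G]\le0$. ∎

### A.3 Verification of Example 1

Take $y_1=\{1\}$, $y_2=\{1,2\}$, $z_1=50/49$, and $z_2=2$. The surplus condition is immediate.

*Pricing.* Put $k=4.802z-4.7$ and $\ell=z/4$. The distribution function $H$ of rank is the area of $\{t<\ell,\ t+\xi<k\}$ in the unit square:
$$H(z)=\begin{cases}k^2/2&0\le k\le\ell,\\k\ell-\ell^2/2&\ell\le k\le1,\\\ell-(1+\ell-k)^2/2&1\le k\le1+\ell,\\\ell&k\ge1+\ell.\end{cases}$$
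It suffices to show that $H(z)\ge1-1/z$, with equality at $z_1$ and $z_2$.

On the first two pieces, $H$ is $C^1$ and convex. It is tangent to the concave function $1-1/z$ at $z_1$, where both have value $0.02$ and slope $0.9604$.

For the other pieces, use $\ell-(1-1/z)=(2-z)^2/(4z)$. This settles the fourth piece, with equality at $z=2$. On the third piece $z\le1.26$, so $(2-z)^2/(4z)>0.1$, while $(1+\ell-k)^2/2\le\ell^2/2<0.05$.

*Elasticity.* The point $(n_1,n_2):=(v_1,v_2)/z$ lies on the broken line from $(4.802,0)$ up to $(4.802,\frac14)$ and then left to $(0,\frac14)$. Along this line $n_1$ weakly falls, $n_2$ weakly rises, and $n_1-n_2$ strictly falls.

Lebesgue measure factors as $z\,dz$ times a fixed measure on the line. Given $z$, the point $n$ follows that measure conditioned on $4.7/z\le n_1-n_2\le5.7/z$. At the lowest rank, it is the point $(4.802,0)$. Both bounds fall with $z$, so $n$ moves stochastically forward along the line.

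For $z\le z_1$, we have $n_1-n_2\ge4.606$, so $n_1=4.802$. For $z\ge2$, we have $n_1-n_2\le2.85$, so $n_2=\frac14$. The nonzero relative gains are:

- in tier 0: $n_1$, $n_2$, and $n_1+n_2$;
- in tier 1: $-n_1$, $n_2-n_1$, and $n_2$;
- in tier 2: $-n_1-n_2$, $-n_2$, and $-n_1$.

Each is nondecreasing along the relevant part of the line. This gives first-order dominance, and hence the elasticity condition.

*Sorting.* In tier 0, $v_1=4.802z\le4.9$ and $v_2<\frac12$. In tier 1, $v_2\le\frac12$, and either $v_1=4.802z\ge4.9$ or $v_1\ge4.7+z/4>4.9$. In tier 2, $v_2\ge\frac12$ and $v_1\ge5.2$. ∎

### A.4 Finite Strong Frontiers Are Ranked Frontiers

Consider Yang's comonotonic model, with type distribution $F$, finitely many products, and $\lambda\equiv0$. For a strong frontier, $d_{j+1}/d_j$ is strictly increasing in $t$. Every other product has a weakly lower value and a weakly higher log-derivative than some frontier product.

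Use the ranking (1). Then $z(t)(1-F(t))\le1$, with equality at any monopoly cutoff $t_j$ of upgrade $j$. This is the pricing condition.

The index attaining the maximum in (1) is nondecreasing in $t$, and $j$ attains it at $t_j$. Hence $t_1\le\dots\le t_m$, which gives sorting at the upgrade prices $d_j(t_j)$. The surplus condition follows from domination.

In tier $j$, the growth rate $g=z'/z$ equals $d_j'/d_j$ or $d_{j+1}'/d_{j+1}$ almost everywhere. So $y_j$ maximizes $v-v_t/g$ over the frontier. By the weak form of the inequality in the proof of Proposition 1, it does so over all products. Identity (A.6) then shows that every relative gain is nondecreasing within the tier, which is the elasticity condition. ∎
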